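\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conv}[theo]{Convention}

\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\sub}{\subseteq}
\newcommand{\bu}{\bullet}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\qlb}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
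\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Koszul complexes and local shtukas]{A note on Koszul complexes and the cohomology of local shtuka spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Hansen and Johansson for the cohomology of moduli spaces of local shtukas at a generous $L$-parameter, and of its refinement at elliptic parameters. Their localization of the spectral action is replaced by the splitting of a Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of Hansen and Johansson \cite{HJ}. Let $E$ be a nonarchimedean local field, of any characteristic, whose residue field has $q$ elements, and fix a prime $\ell \nmid q$. Let $G$ be a connected reductive group over $E$. Its Weil group $W_E$ acts on the dual group $\wh{G}/\qlb$ through a finite quotient $Q$. An element $b \in B(G)$ and a finite family $\mu_\bu = (\mu_i)_{i \in I}$ of conjugacy classes of cocharacters, with reflex fields $E_i$, determine a tower of moduli spaces of local shtukas \cite{SW}, \cite[\S IX.3]{FS}. Given an irreducible smooth $\qlb$-representation $\rho$ of $G_b(E)$, we write
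\[
R\Gamma(G,b,\mu_\bu)[\rho]
\]
for the $\rho$-isotypic part of the intersection cohomology of the tower, normalized as in \cite[\S 3]{HJ}. This is a complex of smooth $G(E)$-representations with an action of $W_{E_\bu} := \prod_i W_{E_i}$.

The Kottwitz conjecture (see \cite{HKW}) suggests that it should decompose according to the representations of the centralizer of an $L$-parameter. Let $\varphi : W_E \to \wh{G}(\qlb) \rtimes Q$ be the semisimple parameter attached to $\rho$ by Fargues and Scholze \cite{FS}, and let $S_\varphi \sub \wh{G}$ be its centralizer. The element $b$ determines a character $\chi_b$ of $Z(\wh{G})^Q$, and $\Irr(S_\varphi,\chi_b)$ is the set of irreducible representations of $S_\varphi$ lying over $\chi_b$. Let $V$ be the representation of $\prod_i \wh{G} \rtimes W_{E_i}$ dual to the one of highest weight $\mu_\bu$. Restricting along the diagonal and along $\varphi$ turns $V$ into a representation $V_\varphi$ of $S_\varphi \times W_{E_\bu}$. Finally, $\varphi$ is \emph{generous} if its orbit is a scheme-theoretic fibre of the map to the coarse moduli space of parameters, and \emph{elliptic} if $S_\varphi/Z(\wh{G})^Q$ is finite. We prove the following.

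\begin{theo}[{\cite[Thm.~1.2, Thm.~3.8, Cor.~3.11]{HJ}}]\label{main}
Let $\rho$ and $\varphi$ be as above.
\begin{enumerate}
\item Suppose that $\varphi$ is generous. Then there are complexes $C_\delta$ of smooth $G(E)$-representations, independent of $\mu_\bu$ and with total cohomology of finite length, such that for every $\mu_\bu$
\[
R\Gamma(G,b,\mu_\bu)[\rho] \cong \bigoplus_{\delta \in \Irr(S_\varphi,\chi_b)} C_\delta \boxtimes \Hom_{S_\varphi}(\delta,V_\varphi)
\]
in the derived category of $G(E) \times W_{E_\bu}$-representations.

\smallskip

\item Suppose that $\varphi$ is elliptic. Then $\varphi$ is generous, and each $C_\delta$ is a nonzero finite direct sum of shifts of irreducible supercuspidal representations with parameter $\varphi$. If $\dim \delta = 1$, there is exactly one summand.
\end{enumerate}
\end{theo}

As in \cite{HJ}, the $C_\delta$ are given by a functorial formula, $C_\delta = i^{1\ast}\Act_\delta(i^b_\ast\rho)$. The two parts are proved as Theorem \ref{formula} and Corollary \ref{elliptic}.

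\medskip

The proof in \cite{HJ} constructs an $\infty$-category of module objects in $\D_\lis(\Bun_G)$, acted on by the derived fibre over $\varphi$ of the stack $\X$ of parameters, and lifts $i^b_\ast\rho$ to it. That fibre is shown to be classical by a flatness theorem, which rests on geometric invariant theory and on the description of the coarse moduli space in \cite{DHKM}. Part (2) uses in addition the Azumaya algebras attached to supercuspidal Bernstein blocks. We need none of these steps.

Instead, let $\iota : BS_\varphi \to \X$ be the closed immersion defined by $\varphi$, let $A = i^b_\ast \rho$, and write $\ast$ for the spectral action. Hecke operators are easy to compute on $\iota_\ast\one \ast A$, Weil action included, because the computation takes place in $\Rep(S_\varphi)$. Our main observation (Lemma \ref{retract}) is that $A$ is a direct summand of $\iota_\ast \one \ast A$. Indeed, near $\varphi$ the sheaf $\iota_\ast\one$ is the Koszul complex of some functions that act by zero on $A$, and the cone of a zero map splits. A splitting in the homotopy category, with no compatibilities at all, turns out to be enough. This is carried out in \S\ref{sec: action}. In \S\ref{sec: formula} we deduce part (1), and obtain part (2) by splitting a second Koszul complex, formed from central elements of $G(E)$.

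\medskip

The closest earlier argument is the one sketched in \cite[Rem.~3.9(4)]{HJ}, following Koshikawa's proof of \cite[Thm.~1.3]{Kos}. It reduces the endomorphism ring of a vector bundle on $\X$ modulo the ideal of $\varphi$, and Lemma \ref{descent} below is that idea applied to all bundles at once. The sketch treats one $\mu_\bu$ at a time and gives no formula for $C_\delta$. Also, a computation in endomorphism rings sees the Weil action only in the homotopy category, and such an action does not in general determine an equivariant object. Lemma \ref{retract} is what allows us to pass from one to the other. The use of skyscraper sheaves at smooth points of $\X$ is borrowed from the construction of Hecke eigensheaves in \cite{AL}, and splitting the Koszul complex of null endomorphisms is a standard device in homological algebra. For elliptic parameters, the functors $\Act_\delta$ and forms of part (2) appear in \cite[\S X.2]{FS}, \cite[Cor.~3.11]{Ham} and \cite[Thm.~2.27]{BMHN}. A global counterpart of the formula is \cite[Prop.~1.2]{LZ}.

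\section{Spectral action at a generous parameter}\label{sec: action}

We begin by listing what we need from \cite{FS}. Together with the three facts at the start of \S\ref{sec: formula}, these are general properties of the Fargues--Scholze construction; no result of \cite{HJ} is used. All categories and functors are $\qlb$-linear, and $\Rep(H)$ denotes the finite-dimensional algebraic representations of $H$. Put $X^\Box = Z^1(W_E,\wh{G})$ and $\X = [X^\Box/\wh{G}]$. Put $\D = \D_\lis(\Bun_G,\qlb)$, and let $D$ be its homotopy category. Since $D$ is triangulated and has countable sums, it is idempotent complete \cite[Prop.~3.2]{BN}. We fix a lift $\sigma \in W_E$ of arithmetic Frobenius, and write $I_E$ for the inertia group.

\begin{enumerate}
\item[(F1)] The scheme $X^\Box$ is a disjoint union of affine schemes of finite type, of pure dimension $\dim \wh{G}$. Its closed orbits are those of the semisimple parameters. It is smooth at $\varphi$ if $H^2(W_E,\ad\varphi)=0$, and this group is dual to $\Hom_{W_E}(\ad \varphi,\qlb(1))$ \cite[Thm.~VIII.1.3, \S VIII.2, Prop.~VIII.3.2]{FS}.

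\smallskip

\item[(F2)] There is an exact monoidal action $(\mc{F},A) \mapsto \mc{F} \ast A$ of $\Perf(\X)$ on $\D$. A representation $V$ of $\prod_i \wh{G} \rtimes W_{E_i}$ as in the introduction defines a $W_{E_\bu}$-equivariant vector bundle $\mc{V}$ on $\X$, whose fibre at $\varphi$ is $V_\varphi$. The Hecke operator $T_V$ satisfies $T_V A \cong \mc{V} \ast A$ in the category $\D^{BW_{E_\bu}}$ of equivariant objects \cite[Thm.~X.0.1, Cor.~X.1.3]{FS}.\footnote{The action is extended from compact objects by colimits. The case of general reflex fields follows from the case $E_i = E$, since $V$ is a summand of the restriction of its induction; cf.~\cite[\S IX.3]{FS}.}

\smallskip

\item[(F3)] The restrictions to the strata, $i^{b\ast} : \D \to \D(G_b(E))$ for $b \in B(G)$, are jointly conservative and have fully faithful right adjoints $i^b_\ast$. The left adjoint $i^1_!$ of $i^{1\ast}$ is extension by zero \cite[\S VII.7]{FS}. By (F2), a function $f \in \oo(\X)$ acts on every $A \in D$. On $i^{b\ast}A$ it induces the action of an element $\Psi^b(f)$ of the Bernstein centre of $G_b(E)$. An irreducible representation has parameter $\varphi$ if and only if every $\Psi^b(f)$ acts on it by $f(\varphi)$ \cite[Def.~IX.0.2, Cor.~IX.0.3, \S IX.7]{FS}, \cite[Thm.~5.2.1]{Zou}.
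\end{enumerate}

Equivariant objects are meant in the continuous sense of \cite[\S IX.1]{FS}, and we use only their formal properties. The functors $-\ast A$ and $i^{b\ast}$ induce functors on equivariant objects. These commute with forgetting the action, and with $-\boxtimes\tau$ for a finite-dimensional representation $\tau$ of $W_{E_\bu}$. An equivariant morphism is an isomorphism as soon as the underlying morphism is.

\begin{defi}[{\cite[Def.~3.2]{HJ}}]
Let $\varphi$ be a semisimple parameter, let $O \sub X^\Box$ be its orbit with the reduced structure, and let $\m \sub \oo(\X)$ be the ideal of functions vanishing at $\varphi$. We call $\varphi$ generous if the closed subscheme of $X^\Box$ cut out by $\m$ is $O$.\footnote{Some authors, e.g.~\cite{Castro}, ask for this only on reduced subschemes. That weaker condition is called strong semisimplicity in \cite{HJ}, and as in \cite{HJ} it is not covered by the theorem.}
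\end{defi}

Recall that if $\varphi$ is semisimple, then $\varphi(I_E)$ is finite, $\ad\varphi$ is a semisimple representation and $S_\varphi$ is reductive. The generous case of the next lemma follows the argument of \cite[Lem.~3.3]{HJ}.

\begin{lemm}\label{smooth}
If $\varphi$ is generous or elliptic, then $X^\Box$ is smooth along $O$.
\end{lemm}

\begin{proof}
Suppose not. By (F1) and semisimplicity, $\ad\varphi$ contains a copy of $\qlb(1)$, spanned by some $N \in \Lie \wh{G}$. As $\varphi(I_E)$ and $Q$ are finite, some power $g = \varphi(\sigma)^n$ with $n \geq 1$ lies in $S_\varphi$, and $\Ad(g)N = q^nN$. If $\varphi$ is elliptic, a power of $g$ is central, which is absurd.

Now let $\varphi$ be generous. Being conjugate to $q^n N$, the element $N$ is nilpotent. With $t_\ell : I_E \to \mathbb{Z}_\ell$ the tame character, the formula
\[
\psi_t(\sigma^m w) = \varphi(\sigma^m w)\exp(t\, t_\ell(w) N), \qquad m \in \mathbb{Z},\ w \in I_E,
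\]
defines a morphism $t \mapsto \psi_t$ from $\mathbb{A}^1$ to $X^\Box$. Since $g\psi_tg^{-1} = \psi_{q^nt}$, invariant functions are constant along this line, so $\m$ vanishes at $\psi_1$. But $\psi_1(I_E)$ is infinite, so $\psi_1 \notin O$, a contradiction.
\end{proof}

Let $D[\m] \sub D$ be the full subcategory of objects on which every $f \in \m$ acts by zero. It is additive and closed under direct summands. Because $\Perf(\X)$ is symmetric monoidal, the action of a function on $\mc{F} \ast A$ is induced both by its action on $\mc{F}$ and by its action on $A$. In particular, $\mc{F} \ast -$ preserves $D[\m]$.

\begin{conv}
For the rest of this section $\varphi$ is generous. Let $\Spec B \sub X^\Box$ be its connected component. The characteristic function of the complement lies in $\m$, so complexes supported on the complement act by zero on $D[\m]$. We therefore replace $\X$ by $[\Spec B/\wh{G}]$. Write $S = S_\varphi$ and
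\[
\iota : BS = [O/\wh{G}] = [\Spec(B/\m B)/\wh{G}] \longrightarrow \X.
\]
By Lemma \ref{smooth}, the coherent sheaf $\iota_\ast M$ is perfect for every $M \in \Rep(S)$.
\end{conv}

\begin{lemm}\label{descent}
Let $\mc{C}$ be an idempotent complete additive category, and let $\Vect(\X)$ be the category of vector bundles on $\X$. Then $F \mapsto F \circ \iota^\ast$ is an equivalence from the category of functors $\Rep(S) \to \mc{C}$ to the category of functors $\Vect(\X) \to \mc{C}$ that kill multiplication by every $f \in \m$.
\end{lemm}

\begin{proof}
For vector bundles $\mc{U}$ and $\mc{V}$, let $H$ be the equivariant $B$-module corresponding to $\mc{U}^\vee \otimes \mc{V}$. Taking $\wh{G}$-invariants is exact, so
\[
\Hom_S(\iota^\ast\mc{U},\iota^\ast\mc{V}) = (H/\m H)^{\wh{G}} = \Hom(\mc{U},\mc{V})/\m\Hom(\mc{U},\mc{V}).
\]
Every representation of $S$ is a subquotient, hence a direct summand, of the restriction of a representation of $\wh{G}$. So $\Rep(S)$ is obtained from $\Vect(\X)$ by reducing morphisms modulo $\m$ and splitting idempotents. The lemma is the universal property of these two operations.
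\end{proof}

Take for $\mc{C}$ the category of endofunctors of $D[\m]$. We obtain functors $\Act_M : D[\m] \to D[\m]$, functorial in $M \in \Rep(S)$ and characterized by a natural isomorphism
\[
\Act_{\iota^\ast\mc{V}}(A) \cong \mc{V} \ast A.
\]
Concretely, choose a bundle $\mc{V}$ and $e \in \End(\mc{V})$ such that $\iota^\ast e$ is a projector with image $M$. Then $e \ast A$ is idempotent, and $\Act_M(A)$ is its image. If $e'$ is chosen similarly for $M'$, then $e \otimes e'$ serves for $M \otimes M'$. Hence
\begin{equation}\label{composition}
\Act_{\one} \cong \id, \qquad \Act_M \circ \Act_{M'} \cong \Act_{M \otimes M'}.
\end{equation}

\begin{lemm}\label{retract}
For every $A \in D[\m]$, the map $A \to \iota_\ast\one \ast A$ induced by $\oo_\X \to \iota_\ast\one$ has a left inverse in $D$.
\end{lemm}

\begin{proof}
Choose $f_1,\dots,f_c \in \m$ which minimally generate the ideal of $O$ in the local ring of $X^\Box$ at $\varphi$. Both $O$ and $X^\Box$ are smooth at $\varphi$, so the $f_j$ form a regular sequence in that ring. Define Koszul complexes on $\X$ by $\mc{K}_0 = \oo_\X$ and $\mc{K}_j = \mathrm{cone}(f_j : \mc{K}_{j-1} \to \mc{K}_{j-1})$. In the exact triangle
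\[
\mc{K}_{j-1} \ast A \xrightarrow{\ f_j\ } \mc{K}_{j-1} \ast A \longrightarrow \mc{K}_j \ast A
\]
the first map is zero, so the second has a left inverse. Thus $A \to \mc{K}_c \ast A$ has a left inverse.

It remains to see that the augmentation $\mc{K}_c \to \iota_\ast \one$ becomes an isomorphism after acting on $A$. Let $\mc{G}$ be its cone. The support of $\mc{G}$ is closed, $\wh{G}$-stable and does not contain $\varphi$, so it is disjoint from $O$. Invariant functions separate disjoint closed invariant subsets, so some $f \in B^{\wh{G}}$ vanishes on this support and has $f(\varphi) = 1$. As $\mc{G}$ is perfect, $\End(\mc{G})[1/f] = \End(\mc{G}|_{f \neq 0}) = 0$. So $f$ acts nilpotently on $\mc{G}$, and hence on $\mc{G} \ast A$. It also acts on $\mc{G} \ast A$ as the identity, because $f - 1 \in \m$. Therefore $\mc{G} \ast A = 0$.
\end{proof}

\begin{prop}\label{decomposition}
Let $A \in D[\m]$, and let $\mc{V}$ be a $W_{E_\bu}$-equivariant vector bundle on $\X$. For $\delta \in \Irr(S)$ put $V_\delta = \Hom_S(\delta,\iota^\ast\mc{V})$, a representation of $W_{E_\bu}$. Then
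\[
\mc{V} \ast A \cong \bigoplus_{\delta \in \Irr(S)} \Act_\delta(A) \boxtimes V_\delta \qquad \text{in } \D^{BW_{E_\bu}}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{descent}, the maps $\mc{U} \ast A \to \iota_\ast\iota^\ast\mc{U} \ast A$ for $\mc{U} \in \Vect(\X)$ extend to a natural transformation
\[
u_M : \Act_M(A) \longrightarrow \iota_\ast M \ast A
\]
of functors $\Rep(S) \to D$. Since $\iota_\ast\iota^\ast\mc{U} = \mc{U} \otimes \iota_\ast\one$, we have $u_{\iota^\ast\mc{U}} = \mc{U} \ast u_{\one}$, which has a left inverse by Lemma \ref{retract}. Each $u_\delta$ is a direct summand of such a map, so it too has a left inverse in $D$. Let $r_\delta$ be any morphism of $\D$ representing one.

The isotypic decomposition of $\iota^\ast \mc{V}$ gives a map of equivariant coherent sheaves $\mc{V} \to \iota_\ast\iota^\ast\mc{V} = \bigoplus_\delta \iota_\ast\delta \boxtimes V_\delta$. Acting on $A$, we get the first of the following two morphisms in $\D^{BW_{E_\bu}}$:
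\[
\mc{V} \ast A \longrightarrow \bigoplus_\delta (\iota_\ast\delta \ast A) \boxtimes V_\delta \xrightarrow{\ \bigoplus r_\delta \boxtimes \id\ } \bigoplus_\delta \Act_\delta(A) \boxtimes V_\delta.
\]
The second is equivariant because the group acts only on the factors $V_\delta$. To check that the composite is an isomorphism, we may forget the action and work in $D$. There the first map is $u_{\iota^\ast\mc{V}}$. By naturality of $u$, the decomposition $\iota^\ast\mc{V} = \bigoplus_\delta \delta \otimes V_\delta$ identifies it with $\bigoplus_\delta u_\delta \otimes \id$. The composite is then $\bigoplus_\delta r_\delta u_\delta \otimes \id = \id$.
\end{proof}

\section{Cohomology of local shtuka spaces}\label{sec: formula}

To apply Proposition \ref{decomposition} we need three more known facts, the last one only for elliptic parameters.

\begin{enumerate}
\item[(F4)] There is an isomorphism $R\Gamma(G,b,\mu_\bu)[\rho] \cong i^{1\ast}T_Vi^b_\ast\rho$ in $\D(G(E))^{BW_{E_\bu}}$, and the total cohomology of this complex has finite length over $G(E)$. See \cite[\S IX.3]{FS}, in particular the proof of Prop.~IX.3.2 there, and \cite[Prop.~6.4.5]{HKW} with its proof.

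\smallskip

\item[(F5)] The Kottwitz map identifies $\pi_0(\Bun_G)$ with $X^\ast(Z(\wh{G})^Q)$, and each component contains exactly one basic point \cite[\S IV.1]{FS}. If $Z(\wh{G})^Q$ acts on $U \in \Rep(\wh{G})$ by a character $\chi$, then $T_U$ translates the components by $\chi$, up to a global sign convention \cite[Lem.~5.3.2]{Zou}. We normalize $\chi_b$ to be the character that moves the component of $b$ to that of $1$.

\smallskip

\item[(F6)] Let $\pi$ be an irreducible representation of $G_{b'}(E)$ with parameter $\varphi_\pi$. If $b'$ is not basic or $\pi$ is not supercuspidal, then $\varphi_\pi$ factors through a proper Levi subgroup of $\wh{G} \rtimes Q$, and so is not elliptic \cite[Thm.~IX.7.2, Cor.~IX.7.3]{FS}. If $b' = 1$ and $\lambda$ is a central cocharacter of $G$ over $E$, with dual character $\wh{\lambda} : \wh{G} \rtimes Q \to \mathbb{G}_m$, then $E^\times$ acts on $\pi$ via $\lambda$ by the character that class field theory attaches to $\wh{\lambda} \circ \varphi_\pi$ \cite[Thm.~I.9.6(iii)]{FS}.
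\end{enumerate}

From now on $\rho$ is an irreducible representation of $G_b(E)$ with parameter $\varphi$, and $A = i^b_\ast\rho$. By (F3), $\End(A) = \End(\rho) = \qlb$ and every $f \in \oo(\X)$ acts on $A$ by $f(\varphi)$. In particular $A \in D[\m]$.

\begin{theo}\label{formula}
Suppose that $\varphi$ is generous, and put $C_\delta = i^{1\ast}\Act_\delta(i^b_\ast\rho)$. Then $C_\delta$ has total cohomology of finite length, and for every $\mu_\bu$
\[
R\Gamma(G,b,\mu_\bu)[\rho] \cong \bigoplus_{\delta \in \Irr(S_\varphi,\chi_b)} C_\delta \boxtimes \Hom_{S_\varphi}(\delta,V_\varphi) \qquad \text{in } \D(G(E))^{BW_{E_\bu}}.
\]
\end{theo}

\begin{proof}
Apply $i^{1\ast}$ to Proposition \ref{decomposition}. By (F2) and (F4) this gives the formula, with the sum running over all of $\Irr(S_\varphi)$. Each $\delta$ is a summand of the restriction of some irreducible $U \in \Rep(\wh{G})$, so $\Act_\delta(A)$ is a summand of $T_UA$. The finiteness assertion now follows from (F4). By (F5), $\Act_\delta(A)$ is supported on the component of $1$ if $\delta$ lies over $\chi_b$, and on a different component otherwise. In the second case $C_\delta = 0$.
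\end{proof}

\begin{rema}
We compare this with \cite[Thm.~3.8]{HJ}.
\begin{enumerate}
\item The functors $\Act_\delta$ of \cite{HJ} are defined on an auxiliary category $\D^\varphi_\lis(\Bun_G)$ with a forgetful functor to $\D$. They also satisfy $\Act_{\iota^\ast\mc{V}} \cong \mc{V} \ast -$, naturally in $\mc{V}$. By Lemma \ref{descent} they agree with ours on underlying objects, so the complexes $C_\delta$ are the same.

\smallskip

\item In \S\ref{sec: action} we used only that $\D$ is a cocomplete stable category with an action of $\Perf(\X)$. So the proof applies verbatim to $\D^\varphi_\lis(\Bun_G)$, all of whose objects are killed by $\m$. If one sets up that category, the same argument therefore gives the isomorphism in the form in which \cite{HJ} record it, before forgetting the module structure.

\smallskip

\item Proposition \ref{decomposition} imposes a condition on $A$, and requires no additional structure. It applies, for instance, to every $A \in D$ with $\End(A) = \qlb$ and generous parameter.
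\end{enumerate}
\end{rema}

We turn to elliptic parameters. Let $\lambda_1,\dots,\lambda_d$ be a basis of the cocharacter lattice of the maximal split central torus of $G$. The dual characters restrict to an isogeny $(\wh{\lambda}_j)_j : (Z(\wh{G})^Q)^\circ \to \mathbb{G}_m^d$. Let $\varpi \in E^\times$ correspond to $\sigma$ under class field theory, and define $z_j \in G(E)$ and $h_j \in \oo(\X)$ by
\[
z_j = \lambda_j(\varpi), \qquad h_j(\psi) = \wh{\lambda}_j(\psi(\sigma)).
\]
The $z_j$ generate a discrete cocompact subgroup $\Lambda \cong \mathbb{Z}^d$ of the centre of $G(E)$. An element of the Bernstein centre is determined by its action on irreducible representations, so (F6) gives
\begin{equation}\label{central}
\Psi^1(h_j) = z_j.
\end{equation}

\begin{lemm}\label{elliptic generous}
Every elliptic parameter $\varphi$ is generous.
\end{lemm}

\begin{proof}
As in \cite[\S X.2]{FS}, we use unramified twists. Twisting $\varphi$ by the unramified character sending $\sigma$ to $t \in (Z(\wh{G})^Q)^\circ$ multiplies $h_j$ by $\wh{\lambda}_j(t)$. Hence $dh_1,\dots,dh_d$ are linearly independent at $\varphi$. By Lemma \ref{smooth} and (F1), the subscheme $Y \sub X^\Box$ cut out by the $h_j - h_j(\varphi)$ is smooth at $\varphi$, of dimension $\dim\wh{G} - d = \dim O$. So $Y = O$ near $\varphi$, and by homogeneity near every point of $O$. The subscheme cut out by $\m$ lies between $O$ and $Y$, so it contains $O$ as an open subscheme. If the complement were nonempty it would contain a second closed orbit, and this cannot happen in a fibre of a GIT quotient.
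\end{proof}

\begin{lemm}\label{split}
Let $C$ be a complex of smooth $G(E)$-representations whose total cohomology has finite length and supercuspidal constituents. Suppose that each $z_j$ acts on $C$ by a scalar $a_j \in \qlb^\times$ in the derived category. Then $C$ is isomorphic to a finite direct sum of shifts of irreducible supercuspidal representations.
\end{lemm}

\begin{proof}
Represent $C$ by a bounded above complex $P_0$ whose terms are direct sums of representations $\qlb[G(E)/K]$, with $K$ compact open. These are projective, and free over $\qlb[\Lambda]$. Put $x_j = z_j - a_j$ and $P_j = P_0/(x_1,\dots,x_j)P_0$. By freeness there are exact sequences
\[
0 \longrightarrow P_{j-1} \xrightarrow{\ x_j\ } P_{j-1} \longrightarrow P_j \longrightarrow 0.
\]
By projectivity $x_j$ is null-homotopic on $P_0$. The homotopy commutes with $\Lambda$, so it descends to $P_{j-1}$. Hence $P_j \cong P_{j-1} \oplus P_{j-1}[1]$ in the derived category. It follows that $P_d$ is the direct sum of $C$ and finitely many shifts of $C$.

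Now $P_d$ is a complex in the abelian category of smooth representations on which each $z_j$ acts by $a_j$. As $\Lambda$ is cocompact in the centre, every such representation is a direct sum of representations with a central character. An irreducible supercuspidal representation is projective among smooth representations with its central character (\cite[Thm.~5.4.1]{Cas}; see also \cite{AR}). So the $H^n(P_d)$ are semisimple and projective in this category, and $P_d \cong \bigoplus_n H^n(P_d)[-n]$. Their summands $H^n(C)$ are semisimple too, and the composite
\[
\bigoplus_n H^n(C)[-n] \longrightarrow \bigoplus_n H^n(P_d)[-n] \cong P_d \longrightarrow C
\]
is a quasi-isomorphism.
\end{proof}

\begin{coro}\label{elliptic}
Suppose that $\varphi$ is elliptic, and let $\delta \in \Irr(S_\varphi,\chi_b)$. Then Theorem \ref{formula} applies, and $C_\delta$ is a nonzero finite direct sum of shifts of irreducible supercuspidal representations with parameter $\varphi$. If $\dim\delta = 1$, there is exactly one summand.
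\end{coro}

\begin{proof}
Theorem \ref{formula} applies by Lemma \ref{elliptic generous}. Since $\Act_\delta(A) \in D[\m]$, each $\Psi^{b'}(f)$ acts on $i^{b'\ast}\Act_\delta(A)$ by the scalar $f(\varphi)$. So all irreducible subquotients of the cohomology of this complex have parameter $\varphi$. By (F6) they are supercuspidal, and the complex vanishes unless $b'$ is basic. By \eqref{central}, $z_j$ acts on $C_\delta$ by $h_j(\varphi)$, so Lemma \ref{split} gives the asserted decomposition.

We saw in the proof of Theorem \ref{formula} that $\Act_\delta(A)$ is supported on the component of $1$, whose only basic point is $1$. Therefore $\Act_\delta(A) \cong i^1_!C_\delta$. Since $\one$ is a summand of $\delta^\vee \otimes \delta$, \eqref{composition} shows that $A$ is a summand of $\Act_{\delta^\vee}(\Act_\delta(A))$, so $C_\delta \neq 0$. If $\dim\delta = 1$, then $\Act_\delta$ is an autoequivalence of $D[\m]$ by \eqref{composition}. Then $\End(C_\delta) = \End(A) = \qlb$, so there is only one summand.
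\end{proof}

\end{document}
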